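\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Cech}{\check{C}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\modsp}{\Mod(\cO_X)_{sp}}
\newcommand{\modcxn}{\Mod(\cO_Y)_{cxn}}
\newcommand{\xnat}{X^{\natural}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Mumford}{Mumford's Theorem}

\begin{document}

\title[Fourier inversion for sheaves with connection]
{Fourier inversion for sheaves with connection, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

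Fix a dual pair $X$, $Y$ of $g$-dimensional abelian varieties over an
algebraically closed field $k$ of any characteristic. Write $\cP$ for the
normalized Poincar\'e bundle and $\alpha_1,\alpha_2$ for the projections of
$X\times Y$. All sheaves of modules will be quasicoherent. According to
Mukai \cite{Muk}, the derived functors of
\begin{equation}\label{transforms}
S_1(\cF)=\alpha_{2*}(\cP^{-1}\otimes\alpha_1^*\cF),\qquad
S_2(\cG)=\alpha_{1*}(\cP\otimes\alpha_2^*\cG)
\end{equation}
are mutually inverse up to a shift. Rothstein \cite{R1} determined what
becomes of a connection under this transform. Put $\fg=H^1(X,\cO)$, and let
\begin{equation}
0\longrightarrow\fg^*\otimes\cO_X\longrightarrow\cE
\overset{\mu}{\longrightarrow}\cO_X\longrightarrow0
\end{equation}
be the extension whose class is the identity of $\fg$. A {\it splitting} on
an $\cO_X$-module $\cF$ is an $\cO$-linear map $\psi:\cF\to\cE\otimes\cF$
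with $(\mu\otimes1)\psi=1$. Sheaves with a splitting form an abelian
category $\modsp$. Sheaves on $Y$ with a connection, integrable or not, form
an abelian category $\modcxn$. The functors \eqref{transforms} lift to these
categories, and the main theorem \cite[Theorem 2.2]{R1} says that they give
an equivalence
\begin{equation}\label{first}
D^b\modsp\ \leftrightarrow\ D^b\modcxn ,
\end{equation}
both $RS_1RS_2$ and $RS_2RS_1$ being isomorphic to the shift $T^{-g}$. The
integrable version \cite[Theorem 4.5]{R1}, found independently by Laumon
\cite[Th\'eor\`eme 3.2.1]{L}, is
\begin{equation}\label{second}
D^b\Mod(\cO_{\xnat})\ \leftrightarrow\ D^b\Mod(\cD_Y),
\end{equation}
where $\xnat$ is the universal vector extension of $X$. We give a direct
proof of both statements. It applies without change to unbounded complexes.

The proof in \cite{R1} uses Mukai's theorem and the exchange of tensor and
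Pontrjagin products to treat a single sheaf. It then passes to complexes by
a lemma on $\delta$-functors, a delicate step because cones are not
functorial. A correction to that paper appeared as \cite{R2}.\footnote{We
have not seen the text of \cite{R2}, and so cannot rule out an overlap with
it.} Laumon treats the integrable case, using the universal connection on
$\xnat\times Y$ and direct images of $\cD$-modules. The shortest complete
argument known to us that can accommodate arbitrary connections is that of
Polishchuk and Rothstein \cite[Theorem 6.5]{PR}, extended in
\cite[Theorem 2.5.1]{P} to kernel algebras and unbounded complexes. There one
transports a sheaf of algebras through Mukai's equivalence, builds two
bimodule kernels, and computes their derived convolutions over the two
algebras. To reach \eqref{first} or \eqref{second}, one must then identify
the transported algebra.

All of these steps can be replaced by one formula. Compute the transforms
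with \v Cech cochains. A section of the double transform of $\cG$ is then a
sum of tensors $t\otimes s\otimes\gamma$, with $t$, $s$ and $\gamma$ local
sections of $\cP^{-1}$, $\cP$ and $\cG$. Fourier inversion is the map
\begin{equation}\label{idea}
t\otimes s\otimes\gamma\ \longmapsto\ \Bigl(\int_X\pair{s}{t}\Bigr)\gamma ,
\end{equation}
where $\int_X$ takes the class of a cochain in $H^g(X,\cO)\simeq k$. This
map respects connections because one may differentiate under $\int_X$. The
corresponding map on the other side respects splittings because one may
integrate by parts under $\int_Y$. Both are natural maps of complexes, so
nothing remains to be checked in the derived category. The proof of
\eqref{first} uses no auxiliary sheaf of algebras, no convolution and no
derived tensor product. Nor does it assume Mukai's theorem. Its one
substantial input is Mumford's computation of the direct images of $\cP$,
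from which Mukai also starts.

The functors, and their description by local connections on $\cP$, are
Rothstein's (see also \cite[\S2]{R3}). The base change in
Lemma~\ref{inversion} is Mukai's argument. The description of Mumford's
isomorphism as restriction followed by a trace is recalled in
\cite[Lemme 1.2.5]{L}. What we add is the observation that inversion, when
written as \eqref{idea}, commutes with connections and splittings already
on cochains.

Section~\ref{main} constructs the functors and proves \eqref{first}.
Section~\ref{integrable} treats curvature and obtains \eqref{second} from the
same maps. No result of \cite{R1} is assumed.

\section{The equivalence theorem}\label{main}

We write $\cP(x,y+y')$ for the pullback of $\cP$ by
$(x,y,y')\mapsto(x,y+y')$, and so on. Three standard facts about the dual
abelian variety will be used \cite[\S13]{Mum}. First,
\begin{equation}\label{square}
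\begin{aligned}
\cP(x,y+y')&\simeq\cP(x,y)\otimes\cP(x,y'),\\
\cP(x+x',y)&\simeq\cP(x,y)\otimes\cP(x',y).
\end{aligned}
\end{equation}
We normalize the upper isomorphism to be the identity along $y'=0$. Second,
the Kodaira--Spencer map of $\cP$ identifies the tangent space of $Y$ at $0$
with $\fg$. Thus each $\xi\in\fg$ is an invariant vector field on $Y$, and a
connection on $\cG$ is a family of operators $\nabla_\xi$, linear in $\xi$,
with $\nabla_\xi(f\gamma)=(\xi f)\gamma+f\nabla_\xi\gamma$. The third fact is

\begin{Mumford}
For $n=1,2$, the sheaf $R^i\alpha_{n*}\cP$ vanishes when $i\ne g$, and is the
skyscraper sheaf $k(0)$ when $i=g$.
\end{Mumford}

\begin{proof}
See \cite[\S13]{Mum}; the two cases are exchanged by biduality.
\end{proof}

\subsection{}
We begin with the functors. Let $\tilde Y=\operatorname{Spec}(k\oplus\fg^*)$
be the first order neighborhood of $0\in Y$. The second fact above says that
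$\cE$ is the direct image on $X$ of $\cP|_{X\times\tilde Y}$, with $\mu$
given by restriction to $X\times\{0\}$. Call $\rho\in\cE(U)$ a {\it frame} if
$\mu(\rho)=1$. Frames exist on every affine open $U\subset X$. A frame
trivializes $\cP|_{U\times\tilde Y}$, and any other frame on $U$ has the form
$\rho+c=(1+c)\rho$ with $c\in\fg^*\otimes\cO(U)$.

Given a frame, define $\nabla^\rho:\cP\to\fg^*\otimes\cP$ on $U\times Y$ by
means of \eqref{square}:
\begin{equation}\label{taylor}
s(x,y+\epsilon)=(s+\nabla^\rho s)(x,y)\otimes\rho(x,\epsilon),
\qquad\epsilon\in\tilde Y .
\end{equation}
For a function $f$ we have $f(x,y+\epsilon)=(f+df)(x,y)$, where
$df(\xi)=\xi f$. Hence $\nabla^\rho$ is a connection relative to $U$. A frame
also converts a splitting $\psi$ into an $\cO$-linear map
$\psi^\rho:\cF|_U\to\fg^*\otimes\cF|_U$, by the rule
$\psi(\phi)=\rho\otimes\phi+\psi^\rho\phi$. From the definitions,
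\begin{equation}\label{change}
\nabla^{\rho+c}=\nabla^\rho-c,\qquad\psi^{\rho+c}=\psi^\rho-c .
\end{equation}
Conversely, $\cO$-linear maps $\psi^\rho$ that are compatible with restriction
and obey \eqref{change} define a splitting.

If $s$ and $t$ are local sections of $\cP$ and $\cP^{-1}$, let $\pair{s}{t}$
be their product, a function on the intersection of their domains. Give
$\cP^{-1}$ the dual connection, again denoted $\nabla^\rho$, so that
\begin{equation}\label{leibniz}
\xi\pair{s}{t}=\pair{\nabla^\rho_\xi s}{t}+\pair{s}{\nabla^\rho_\xi t}.
\end{equation}
For $(\cF,\psi)$ in $\modsp$ and $(\cG,\nabla)$ in $\modcxn$, define operators
on $\cP^{-1}\otimes\alpha_1^*\cF$ and $\cP\otimes\alpha_2^*\cG$ over
$U\times Y$ by
\begin{align}
\nabla_\xi(t\otimes\phi)
 &=\nabla^\rho_\xi t\otimes\phi+t\otimes\psi^\rho_\xi\phi,\label{S1}\\
\psi^\rho_\xi(s\otimes\gamma)
 &=\nabla^\rho_\xi s\otimes\gamma+s\otimes\nabla_\xi\gamma.\label{S2}
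\end{align}
When $\rho$ is replaced by $\rho+c$, the connection on $\cP^{-1}$ changes by
$+c$. So \eqref{S1} is independent of the frame, and defines a connection on
$S_1(\cF)$. The operators \eqref{S2} are $\cO_X$-linear and obey
\eqref{change}, so they define a splitting on $S_2(\cG)$. We now have
\[
S_1:\modsp\longrightarrow\modcxn,\qquad S_2:\modcxn\longrightarrow\modsp .
\]

\noindent{\bf Remark.} These are the functors of \cite{R1}. There $S_1$ is
written with $\cP\otimes\alpha_1^*(-1)^*\cF$, and \eqref{S1} is the pullback
of \cite[(1.11)]{R1} by $(-1)_X\times1$. The splitting on $S_2(\cG)$ is
obtained there by transforming the jet map
$\gamma\mapsto\gamma+\nabla\gamma$. It therefore sends $s\otimes\gamma$ to
$s(x,y+\epsilon)\otimes(\gamma+\nabla\gamma)$, and expanding by
\eqref{taylor} gives \eqref{S2}.

\subsection{}
Next we pass to cochains. Cover $X$ by $g+1$ affine open sets
$U_0,\dots,U_g$, for instance the complements of $g+1$ hyperplane sections
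with no common point. Cover $Y$ by $V_0,\dots,V_g$ in the same way. For
nonempty $I,J\subset\{0,\dots,g\}$, let $U_I$ and $V_J$ be the corresponding
intersections. Denote by $\Cech$ the alternating \v Cech resolution on either
variety; thus $\Cech(\cF)(U)=\bigoplus_I\cF(U\cap U_I)$, with the summand $I$
in degree $|I|-1$. Since $\psi^\rho$ and $\nabla$ are local operators,
$\cF\to\Cech(\cF)$ and $\cG\to\Cech(\cG)$ are resolutions in $\modsp$ and
$\modcxn$.

Set $C_n=S_n\Cech$. From now on $U\subset X$ and $V\subset Y$ denote affine
open sets. Then
\begin{equation}\label{cochains}
\begin{aligned}
C_1(\cF)(V)&=\bigoplus_I\cP^{-1}(U_I\times V)\otimes_{\cO(U_I)}\cF(U_I),\\
C_2(\cG)(U)&=\bigoplus_J\cP(U\times V_J)\otimes_{\cO(V_J)}\cG(V_J).
\end{aligned}
\end{equation}
We apply $\Cech$ and $C_n$ to a complex with differential $d$ by forming the
total complex, with differential $\delta+(-1)^pd$ in \v Cech degree $p$. Each
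of the finitely many summands in \eqref{cochains} is an exact functor, by
flatness. Hence $C_n$ preserves quasi-isomorphisms and boundedness.

\begin{Lem}\label{derived}
The derived functor $RS_n$ exists, on bounded or unbounded complexes, and is
given by $C_n$.
\end{Lem}

\begin{proof}
Take $n=1$; the other case is the same. The complexes $\cF$ for which
$S_1(\cF)\to C_1(\cF)$ is a quasi-isomorphism form a triangulated subcategory
$L$ of the homotopy category. On $L$ the functor $S_1$ preserves acyclicity,
because $C_1$ does. For a sheaf pushed forward from some $U_I$, the map
$S_1\to C_1$ over $V$ is the augmentation of a \v Cech complex on the affine
scheme $U_I\times V$, and so is a resolution. Thus $L$ contains $\Cech(\cF)$
for every complex $\cF$, and every complex has a quasi-isomorphism into a
member of $L$. These are the hypotheses of the existence theorem
\cite[I.5.1]{H}, whose conclusion is that $RS_1$ exists and agrees with $S_1$
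on $L$.
\end{proof}

The cokernel of the last differential in the \v Cech complex of $\cO_X$ is
$H^g(X,\cO)$, which has dimension one by Serre duality. Choosing a basis, we
obtain a surjective linear form
\[
\int_X:\ \cO(U_0\cap\dots\cap U_g)\longrightarrow k
\]
that kills coboundaries. Put $\int_X=0$ on $\cO(U_I)$ for every other $I$.
Tensoring over $k$ with $\cO(V)$ gives $\int_X:\cO(U_I\times V)\to\cO(V)$.
Define $\int_Y:\cO(U\times V_J)\to\cO(U)$ likewise.

\begin{Lem}\label{stokes}
For $\xi\in\fg$,
\[
\int_X\xi f=\xi\int_Xf,\qquad\qquad\int_Y\xi f=0 .
\]
\end{Lem}

\begin{proof}
In the first formula, $\int_X$ and $\xi$ act on different factors of
$\cO(U_I)\otimes_k\cO(V)$. For the second, we must show that $\xi$ acts by
zero on $H^g(Y,\cO)$. The action of $Y$ on this line by translations is a
homomorphism $Y\to\mathbb{G}_m$, which is trivial because $Y$ is a complete
variety. Translation by $\epsilon\in\tilde Y$ sends a cochain $f$ to $f+df$,
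so the class of $df$ vanishes.
\end{proof}

\subsection{}
We can now write down Fourier inversion. By \eqref{cochains},
$C_1C_2(\cG)(V)$ and $C_2C_1(\cF)(U)$ are the direct sums, over all $I$ and
$J$, of the respective modules
\begin{gather*}
\cP^{-1}(U_I\times V)\otimes_{\cO(U_I)}\cP(U_I\times V_J)
 \otimes_{\cO(V_J)}\cG(V_J),\\
\cP(U\times V_J)\otimes_{\cO(V_J)}\cP^{-1}(U_I\times V_J)
 \otimes_{\cO(U_I)}\cF(U_I).
\end{gather*}
On these summands set
\begin{align}
\theta_Y(t\otimes s\otimes\gamma)
 &=\Bigl(\int_X\pair{s}{t}\Bigr)\gamma\ \in\ \cG(V\cap V_J),\\
\theta_X(s\otimes t\otimes\phi)
 &=\Bigl(\int_Y\pair{s}{t}\Bigr)\phi\ \in\ \cF(U\cap U_I).
\end{align}

\begin{Lem}\label{inversion}
For any complexes of $\cO$-modules $\cG$ on $Y$ and $\cF$ on $X$, these
formulas define natural $\cO$-linear quasi-isomorphisms
\[
\theta_Y:C_1C_2(\cG)\longrightarrow T^{-g}\Cech(\cG),\qquad
\theta_X:C_2C_1(\cF)\longrightarrow T^{-g}\Cech(\cF).
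\]
\end{Lem}

\begin{proof}
The map $\theta_Y$ is $\cO(V)$-linear, natural in $\cG$, and compatible with
restriction in $V$ and in $V_J$. It vanishes unless $I$ has degree $g$, and it
kills coboundaries in the index $I$. So it is a map of complexes of sheaves.

Fix $V$ and $W=V_J$, and consider
\[
K^\bullet=\bigoplus_I\cP^{-1}(U_I\times V)\otimes_{\cO(U_I)}\cP(U_I\times W).
\]
This is the \v Cech complex of the line bundle
$\cP^{-1}(x,y')\otimes\cP(x,y)\simeq\cP(x,y-y')$ on $X\times V\times W$. The
difference map $V\times W\to Y$ is flat, and its fiber over $0$ is the
diagonal copy of $V\cap W$. By Mumford's theorem and flat base change,
$K^\bullet$ has cohomology only in degree $g$, and
$H^g(K^\bullet)\simeq\cO(V\cap W)$ as an $\cO(V\times W)$-module.

The map $K^g\to\cO(V\cap W)$ given by $t\otimes s\mapsto\int_X\pair{s}{t}$ is
$\cO(V\times W)$-linear. It is onto, since it is restriction to a closed
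subscheme of an affine scheme, followed by $\int_X$. On $H^g(K^\bullet)$ it
thus induces a surjection between isomorphic cyclic modules, which must be
bijective. Therefore
\[
0\longrightarrow K^0\longrightarrow\cdots\longrightarrow K^g
\longrightarrow\cO(V\cap W)\longrightarrow0
\]
is exact. Its terms are flat over $\cO(W)$, so it stays exact when tensored
with $\cG^m(W)$. This says that $\theta_Y$ is a quasi-isomorphism in the
index $I$, for each fixed $J$ and $m$. As $I$ takes only finitely many values,
$\theta_Y$ is a quasi-isomorphism of total complexes. For $\theta_X$,
exchange the roles of $X$ and $Y$ and use the second line of \eqref{square}.
\end{proof}

\begin{Thm}[Rothstein]\label{equivalence}
On the bounded derived categories of $\modcxn$ and $\modsp$ respectively,
there are isomorphisms of functors
\[
RS_1RS_2\simeq T^{-g},\qquad RS_2RS_1\simeq T^{-g}.
\]
The same holds on the unbounded derived categories.
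\end{Thm}

\begin{proof}
Let $\cG$ and $\cF$ be complexes in $\modcxn$ and $\modsp$. By
Lemma~\ref{inversion} we have natural quasi-isomorphisms
\begin{equation}\label{roofs}
\begin{gathered}
C_1C_2(\cG)\overset{\theta_Y}{\longrightarrow}T^{-g}\Cech(\cG)
 \longleftarrow T^{-g}\cG,\\
C_2C_1(\cF)\overset{\theta_X}{\longrightarrow}T^{-g}\Cech(\cF)
 \longleftarrow T^{-g}\cF .
\end{gathered}
\end{equation}
Cohomology in either category is computed on the underlying $\cO$-modules.
In view of Lemma~\ref{derived}, it is therefore enough to show that $\theta_Y$
commutes with $\nabla_\xi$ and that $\theta_X$ commutes with $\psi^\rho_\xi$.

For $\theta_Y$, choose a frame $\rho$ on $U_I$. By \eqref{S1} and \eqref{S2},
\[
\nabla_\xi(t\otimes s\otimes\gamma)
=\nabla^\rho_\xi t\otimes s\otimes\gamma
+t\otimes\nabla^\rho_\xi s\otimes\gamma
+t\otimes s\otimes\nabla_\xi\gamma .
\]
Hence, by \eqref{leibniz} and the first formula of Lemma~\ref{stokes},
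\begin{align*}
\theta_Y\nabla_\xi(t\otimes s\otimes\gamma)
&=\Bigl(\int_X\xi\pair{s}{t}\Bigr)\gamma
 +\Bigl(\int_X\pair{s}{t}\Bigr)\nabla_\xi\gamma\\
&=\nabla_\xi\theta_Y(t\otimes s\otimes\gamma).
\end{align*}

For $\theta_X$, let $\rho$ be a frame on $U$. By \eqref{S2},
\[
\psi^\rho_\xi(s\otimes t\otimes\phi)
=\nabla^\rho_\xi s\otimes t\otimes\phi+s\otimes\nabla_\xi(t\otimes\phi).
\]
The value of $\theta_X$ on the last term depends only on the restriction of
$\nabla_\xi(t\otimes\phi)$ to $(U\cap U_I)\times V_J$. There we may compute it
from \eqref{S1} with the same frame $\rho$. By \eqref{leibniz} and the second
formula of Lemma~\ref{stokes},
\begin{align*}
\theta_X\psi^\rho_\xi(s\otimes t\otimes\phi)
&=\Bigl(\int_Y\xi\pair{s}{t}\Bigr)\phi
 +\Bigl(\int_Y\pair{s}{t}\Bigr)\psi^\rho_\xi\phi\\
&=\psi^\rho_\xi\theta_X(s\otimes t\otimes\phi).\qedhere
\end{align*}
\end{proof}

\section{Curvature and the integrable case}\label{integrable}

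A connection is integrable when the operators $\nabla_\xi$ commute. It is
then the same thing as a module structure over
$\cD_Y=\cO_Y\otimes\operatorname{Sym}(\fg)$, where $[\xi,f]=\xi f$. This is the
ring used in \cite[\S\S4--5]{R1}. In characteristic $0$ it is the sheaf of all
differential operators, and in general it is the sheaf of crystalline ones.

Call a splitting integrable when, for each frame $\rho$, the operators
$\psi^\rho_\xi$ commute. The variety $\xnat$ is the principal $\fg^*$-bundle
$\pi:\xnat\to X$ whose local sections are the frames. A frame $\rho$ on $U$
gives fiber coordinates $x^\rho_\xi(\rho')=(\rho'-\rho)(\xi)$, which identify
$\pi_*\cO_{\xnat}|_U$ with $\cO_U\otimes\operatorname{Sym}(\fg)$. They satisfy
$x^{\rho+c}=x^\rho-c$, as in \eqref{change}. Since $\pi$ is affine, letting
$x^\rho_\xi$ act as $\psi^\rho_\xi$ identifies $\Mod(\cO_{\xnat})$ with the
category of sheaves with an integrable splitting.

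The next statement and its proof follow \cite[\S4]{R1}.

\begin{Prop}\label{curvature}
The functors $S_1$ and $S_2$ preserve integrability.
\end{Prop}

\begin{proof}
Invariant vector fields $\xi,\eta$ commute, so
$[\nabla^\rho_\xi,\nabla^\rho_\eta]$ is an $\cO$-linear endomorphism of
$\cP|_{U\times Y}$, that is, a function on $U$. By \eqref{change} it does not
depend on $\rho$. These functions therefore glue to a function on $X$, which
is constant. On $\{0\}\times Y$ the bundle $\cP$ is trivial and
$\nabla^\rho_\xi$ is $\xi$ plus a scalar, so the constant is zero. Thus
$\nabla^\rho$ is integrable on $\cP$, and hence on $\cP^{-1}$. Now \eqref{S1}
and \eqref{S2} give
\begin{align*}
[\nabla_\xi,\nabla_\eta](t\otimes\phi)
 &=t\otimes[\psi^\rho_\xi,\psi^\rho_\eta]\phi,\\
[\psi^\rho_\xi,\psi^\rho_\eta](s\otimes\gamma)
 &=s\otimes[\nabla_\xi,\nabla_\eta]\gamma .\qedhere
\end{align*}
\end{proof}

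\begin{Thm}[Laumon, Rothstein]\label{equivalence2}
The functors $S_1$ and $S_2$ have derived functors
\begin{align*}
RS_1&:D^b\Mod(\cO_{\xnat})\longrightarrow D^b\Mod(\cD_Y),\\
RS_2&:D^b\Mod(\cD_Y)\longrightarrow D^b\Mod(\cO_{\xnat}),
\end{align*}
and both composites are isomorphic to $T^{-g}$. The same holds on the
unbounded derived categories.
\end{Thm}

\begin{proof}
Integrability is preserved by $\Cech$, being a local condition, and by $S_1$
and $S_2$, by Proposition~\ref{curvature}. So the proof of
Lemma~\ref{derived} takes place within the integrable categories, and gives
$RS_n=C_n$ there. For integrable $\cF$ and $\cG$, every complex in
\eqref{roofs} consists of integrable objects. The arrows of \eqref{roofs}
are thus the required isomorphisms.
\end{proof}

\noindent{\bf Remark.} The proof of Theorem~\ref{equivalence} handles one
vector field at a time. Both theorems therefore remain true, with the same
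proofs, if $\nabla_\xi$ and $\psi^\rho_\xi$ are given only for $\xi$ in a fixed
subspace of $\fg$. This includes the variant used for the Krichever
construction in \cite[\S8]{R1}.

\begin{thebibliography}{Mum}

\bibitem[H]{H} R. Hartshorne, {\it Residues and Duality}, Lecture Notes in
Math. 20, Springer, 1966.

\bibitem[L]{L} G. Laumon, {\it Transformation de Fourier g\'en\'eralis\'ee},
preprint (1996), arXiv:alg-geom/9603004.

\bibitem[Muk]{Muk} S. Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with
its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[Mum]{Mum} D. Mumford, {\it Abelian Varieties}, Oxford University
Press, 1970.

\bibitem[P]{P} A. Polishchuk, {\it Kernel algebras and generalized
Fourier--Mukai transforms}, J. Noncommut. Geom. {\bf 5} (2011), 153--251;
arXiv:0810.1542.

\bibitem[PR]{PR} A. Polishchuk and M. Rothstein, {\it Fourier transform for
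$D$-algebras, I}, Duke Math. J. {\bf 109} (2001), 123--146.

\bibitem[R1]{R1} M. Rothstein, {\it Sheaves with connection on abelian
varieties}, Duke Math. J. {\bf 84} (1996), 565--598. Numbering follows
arXiv:alg-geom/9602023.

\bibitem[R2]{R2} M. Rothstein, {\it Correction to ``Sheaves with connection on
abelian varieties''}, Duke Math. J. {\bf 87} (1997), 205--211.

\bibitem[R3]{R3} M. Rothstein, {\it Dynamics of the Krichever construction in
several variables}, arXiv:math/0201066.

\end{thebibliography}

\end{document}
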